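\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sg}{\mathscr{S}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Mat}{\mathrm{Mat}}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introlemma}[introtheorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsubsection}

\begin{document}

\title[The uniform Andr\'e--Pink problem in prime degree]{On the Uniform Andr\'e--Pink Problem for Isogenies of Prime Degree}
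\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane curve which is not weakly special contains only finitely many pairs of $j$-invariants from a given pair of isogeny classes, and their number is expected to be bounded independently of the classes. We prove such a bound for isogenies of prime degree: the number of points of the curve whose coordinates are $p$-isogenous to two given complex numbers is bounded in terms of the curve alone.

We deduce this from a uniform bound for isogenous points in a $p$-adic residue disc, valid for subvarieties of any Siegel modular variety. The same bound yields an analogue for isogeny classes of Coleman's theorem on ramified torsion points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with uniformity in the Andr\'e--Pink conjecture. Regard $\C^2$ as the space of pairs of $j$-invariants, and let $\Phi_m$ be the $m$-th modular polynomial. An irreducible curve $X\subset\C^2$ is \emph{weakly special} if it is horizontal, vertical, or defined by some $\Phi_m$. If it is not, then for all $\alpha_1,\alpha_2\in\C$ there are only finitely many points $(u_1,u_2)\in X$ with $u_i$ isogenous to $\alpha_i$. This is due to Habegger and Pila \cite{HP} and to Orr \cite{Orr}; Richard and Yafaev \cite{RY} proved the conjecture for all Shimura varieties of abelian type.

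One expects the number of these points to be bounded in terms of $X$ alone. Indeed, $m\geq3$ of them give a point at which $X^m$ meets a special surface in $\C^{2m}$, and this is an unlikely intersection in the sense of the Zilber--Pink conjecture. The corresponding uniform bounds are known for tori \cite{ESS} and for curves in their Jacobians \cite{DGH,Kuhne}.

Much less is known for isogeny classes. The proofs of finiteness use lower bounds for Galois orbits, which depend on $\alpha_1$ and $\alpha_2$. Freitag and Scanlon \cite{FS} obtained uniform bounds for transcendental $\alpha_i$ by differential algebra, and Binyamini \cite{Bin} improved them. That method does not apply to algebraic numbers. For these we know of no uniform bound in the literature, even when the isogenies have a single prime degree $p$. The trivial bound is then of order $p$, and the counting theorem of Pila and Wilkie \cite{PW} is limited by its nature to bounds of the shape $O(p^\varepsilon)$.

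Here we solve the problem for isogenies of prime degree. We do not obtain a bound for entire isogeny classes, and we do not make the constants explicit.

The argument is $p$-adic, and its main step works in any dimension. Let $\OO$ be the ring of integers of $\C_p$, and let $\Sg$ be the moduli scheme over $\Z[1/N]$ of principally polarized abelian varieties of dimension $g$ with level $N\geq3$ structure. We say that $y,y'\in\Sg(\OO)$ are \emph{$n$-linked} if they have the same reduction and multiplication by $p^n$ on the common special fiber lifts to a homomorphism $A_y\to A_{y'}$. For instance, two lifts of an ordinary elliptic curve are $n$-linked when their Serre--Tate parameters differ by a $p^n$-th root of unity.

If $y$ and $y_0$ are congruent modulo an element $a$ with $a^{p-1}\mid p$, parallel transport carries the Hodge filtration of $y$ into the de Rham cohomology of $y_0$ modulo $a^{p-1}$. We call the result the \emph{relative period} of $y$. At an ordinary point it is a truncated logarithm, hence additive in the roots of unity above. At other points no such group structure is available. We use Breuil--Kisin--Fargues modules to prove the following substitute.

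\begin{introlemma}\label{intro lemma}
The relative periods of all points which are $n$-linked to $y_0$ and congruent to it modulo $a$ have Pl\"ucker vectors in a single $\F_p$-vector space, whose dimension is bounded in terms of $g$ and $n$.
\end{introlemma}

Let $R$ be a finitely generated $\Z[1/N]$-algebra, and let $Y\subseteq Z\subseteq\Sg_R$ be closed subschemes. We call $(Z,Y)$ \emph{admissible} if, for every homomorphism $R\to\C$, all weakly special subvarieties of positive dimension contained in $Z_\C$ are contained in $Y_\C$. Lemma \ref{intro lemma} and the Ax--Lindemann theorem give our first main result.

\begin{introtheorem}\label{intro local}
Let $(Z,Y)$ be admissible and let $n\geq0$. There is a constant $b=b(Z,Y,n)$ with the following property. For every prime $p$, every homomorphism $R\to\OO$ and every $y\in Z(\OO)$ whose reduction does not lie in $Y$, at most $b$ points of $Z(\OO)$ are $n$-linked to $y$.
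\end{introtheorem}

Together with an estimate at the cusps, this yields the uniform bound in prime degree.

\begin{introtheorem}\label{intro hecke}
Let $X\subset\C^2$ be an irreducible curve which is not weakly special. There is a constant $b(X)$ such that
\[\#\{(u_1,u_2)\in X:\ \Phi_p(\alpha_1,u_1)=\Phi_p(\alpha_2,u_2)=0\}\leq b(X)\]
for all primes $p$ and all $\alpha_1,\alpha_2\in\C$.
\end{introtheorem}

For example, the number of common roots of $\Phi_p(\alpha_1,u)$ and $\Phi_p(\alpha_2,u+1)$ is bounded by an absolute constant.

Our second application concerns ramification. Coleman \cite{Col} proved that the points of a Galois-stable torsion packet on a curve of genus $g\geq2$ with good reduction over an absolutely unramified base are unramified when $p>2g$. His conjecture that $p\geq5$ suffices is the subject of the recent preprint of Minamide \cite{Min}, which gives a proof. Replacing torsion packets by isogeny classes, we obtain the following statement. Let $K$ be a finite extension of $W(\overline{\F}_p)[1/p]$ of degree $e$, with a homomorphism $R\to\OO_K$.

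\begin{introtheorem}\label{intro ramification}
Let $(Z,Y)$ be admissible. There is a constant $c=c(Z,Y)$ with the following property. Let $y\in Z(\OO_{\overline K})$ be a point whose reduction does not lie in $Y$. Assume that, over the integers of a finite extension of $K$, the group $A_y[p^\infty]$ is isogenous to a $p$-divisible group defined over $\OO_K$.
\begin{enumerate}[label=(\roman*)]
\item If $p>c$, then $K(y)/K$ is tamely ramified.
\item If $p>ce$, then $K(y)=K$.
\end{enumerate}
\end{introtheorem}

The constant depends neither on $K$ nor on the isogeny class, and there is no condition on the Newton polygon. For the Torelli locus we deduce a descent theorem for curves (Corollary \ref{torelli}), which complements the work of Dwork and Ogus \cite{DO} on canonical lifts of Jacobians.

Two ideas in the proofs have precedents that we wish to acknowledge. Urbanik \cite{Urb} used jets of period maps to apply functional transcendence modulo large primes. The tension between the geometry of a curve and the shape of an inertia orbit underlies the work on torsion points surveyed in \cite{BR}.

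The paper is arranged as follows. Section 2 collects the facts that we need on crystals and on weakly special subvarieties. Section 3 studies relative periods of linked points (Lemma \ref{intro lemma}), and section 4 proves the bound in a residue disc (Theorem \ref{intro local}). Sections 5 and 6 contain the applications to plane curves (Theorem \ref{intro hecke}) and to ramification (Theorem \ref{intro ramification}).

\section{Preliminaries}

\subsection{Notations and linked points}$ $

\subsubsection{}\label{linear algebra}
We write $\mm$ for the maximal ideal of $\OO$, $k$ for its residue field, and $v$ for the valuation with $v(p)=1$. Note that $\OO/p$ is a $k$-algebra. Let $\OO^\flat\subset\C_p^\flat$ be the tilts, and put
\[\Ainf=W(\OO^\flat),\qquad B=W(\C_p^\flat).\]
Then $B$ is a discrete valuation ring with uniformizer $p$, and $\Ainf[1/p]\cap B=\Ainf$. Let $\theta:\Ainf\to\OO$ be Fontaine's map.

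We will use three elementary facts without further comment.
\begin{enumerate}[label=(\alph*)]
\item If $E,E'$ are subspaces of an algebra over a field, the span $EE'$ of their products has dimension at most $\dim E\cdot\dim E'$. We write $E^{(m)}$ for the product of $m$ copies of $E$.
\item If $D$ is a torsion free $\Z_p$-module and $E\subseteq D[1/p]$ is a $\Q_p$-subspace, the image of $E\cap D$ in $D/pD$ has dimension at most $\dim E$.
\item The valuation takes at most $d$ values on the nonzero elements of a $d$-dimensional $\F_p$-subspace of $\C_p^\flat$. It takes at most $d$ values modulo $\Z$ on those of a $d$-dimensional $\Q_p$-subspace of $\C_p$.
\end{enumerate}

\subsubsection{}\label{distance}
Level structures are required to be symplectic only up to a scalar, so that $\Sg=\Sg_{g,N}$ is smooth over $\Z[1/N]$. We put $h=2g$. For $y,y'\in\Sg(\OO)$ with the same reduction, let $\delta(y,y')\in(0,\infty]$ be the largest $v(a)$ such that $y\equiv y'\bmod a$. It is the least valuation of a difference of local coordinates, so
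\[\delta(y,y'')\geq\min\{\delta(y,y'),\delta(y',y'')\}.\]

A homomorphism of abelian schemes over a local ring is determined by its special fiber. Hence a homomorphism $A_y\to A_{y'}$ over $\OO/a$ which lifts the identity is an isomorphism respecting polarizations and level structures. Such a homomorphism therefore exists if and only if $y\equiv y'\bmod a$.

\subsubsection{}\label{linked}
If $f:A_y\to A_{y'}$ lifts $p^n$, so does its dual $f':A_{y'}\to A_y$ with respect to the polarizations, and $f'f=p^{2n}$. Thus being $n$-linked is a symmetric relation. It implies being $(n+1)$-linked, and two points which are $n$-linked to a third are $2n$-linked. By \ref{distance}, the point $y'$ is determined by $y$ and the kernel of $f$. So the number of points $n$-linked to $y$ is at most the number of subgroups of $(\Z/p^{2n})^h$. Our bounds are therefore only at issue for large $p$, and we assume that $p$ is odd in \S\ref{crystals} and \S\ref{section periods}.

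\subsection{Crystals and Breuil--Kisin--Fargues modules}\label{crystals}$ $

\subsubsection{}
Let $H$ be the first de Rham cohomology of the universal abelian scheme, with Hodge filtration $\Fil\subset H$ and Gauss--Manin connection $\nabla$. We use the theorem of Grothendieck and Messing \cite[Chapter V]{Mes} in the following form. Over a ring in which $p$ is nilpotent, a homomorphism of abelian schemes defined modulo an ideal with nilpotent divided powers lifts if and only if the induced map of crystals respects the Hodge filtrations. An ideal $I$ of an $\F_p$-algebra with $I^p=0$ has such divided powers, given by $x^{[m]}=x^m/m!$ for $m<p$ and $x^{[m]}=0$ for $m\geq p$. We call them \emph{trivial}.

\begin{lemma}\label{separation}
If $y\neq y'$ are $n$-linked for some $n$, then $\delta(y,y')\leq1/(p-1)$.
\end{lemma}

\begin{proof}
Suppose that $y\equiv y'\bmod a$ with $v(a)>1/(p-1)$, and let $f$ lift $p^n$. The ideal $a\OO$ has topologically nilpotent divided powers. The identity modulo $a$ induces the map $p^{-n}f^*:H_{y'}\to H_y$, which respects the Hodge filtrations since they are direct summands. Hence the identity lifts modulo every power of $p$, and $y=y'$.
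\end{proof}

\subsubsection{}\label{relative period}
Let $a\in\mm$ satisfy $v(a)\leq1/(p-1)$, and put $\overline\OO=\OO/a^{p-1}$. This is a $k$-algebra, and we give $a\overline\OO$ the trivial divided powers. If $y\equiv y_0\bmod a$, the crystal of the common reduction modulo $a$ provides an isomorphism
\[\epsilon_y:H_y\otimes\overline\OO\stackrel{\sim}{\longrightarrow}H_{y_0}\otimes\overline\OO.\]
In \'etale coordinates $t=(t_1,\dots,t_d)$ it is given on a local section $\xi$ of $H$ by Taylor's formula (see \cite[\S4 and \S6]{BO}):
\begin{equation}\label{taylor}
\epsilon_y(\xi(y))=\sum_{|\nu|<p-1}(\nabla_{\partial/\partial t}^{\nu}\xi)(y_0)\,\frac{(t(y)-t(y_0))^\nu}{\nu!}.
\end{equation}
The \emph{relative period} of $y$ is $\epsilon_y(\Fil_y\otimes\overline\OO)$. A \emph{Pl\"ucker vector} for it is a generator of its $g$-th exterior power, viewed in $\bigwedge^gH_{y_0}\otimes\overline\OO$.

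\subsubsection{}\label{BKF}
There is an additive contravariant functor $A\mapsto M(A)$ from abelian schemes of dimension $g$ over $\OO$ to free $\Ainf$-modules of rank $h$, with functorial isomorphisms
\[M(A)\otimes B\cong H^1_{\text{\'et}}(A_{\C_p},\Z_p)\otimes B,\qquad M(A)\otimes\Acris\cong H^1_{\mathrm{cris}}(A_{\OO/p}/\Acris).\]
See \cite[Theorems 14.4.1 and 17.5.2]{SW20}, or \cite[Theorem 1.8]{BMS}. In particular $M(A_y)\otimes_\theta\OO=H_y$.

For $a\in\mm$ with $v(a)\leq1$, the ring $\OO/a$ is the quotient of the perfect ring $\OO^\flat$ by a nonzero principal ideal. Let $D_a=\Acris(\OO/a)$ be its universal $p$-adically complete divided power thickening. It is $p$-torsion free, and the functor which sends a $p$-divisible group over $\OO/a$ to the value of its Dieudonn\'e crystal on $D_a$, with $F$ and $V$, is fully faithful (\cite[Theorem A]{SW13}, \cite[\S1 and Remark 3.3]{Lau}). For $A[p^\infty]$ this value is $M(A)\otimes D_a$.

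In the situation of \ref{relative period}, the universal property gives a divided power homomorphism $D_a\to\overline\OO$. Its composite with $\Acris\to D_a$ is the reduction of $\theta$. Indeed, the two maps agree on $\Ainf$ because $\OO^\flat$ is perfect, and both kill the divided powers of $\ker\theta$.

\subsection{Weakly special subvarieties}$ $

\subsubsection{}
Let $\pi$ be the uniformization of a component of $\Sg_\C$ by the Siegel space $\mathfrak H_g$, which is open in the Lagrangian Grassmannian. The Ax--Lindemann theorem of Pila and Tsimerman \cite{PT} says the following. Let $Z\subseteq\Sg_\C$ be closed, and let $\Gamma$ be an irreducible analytic component of the intersection of $\mathfrak H_g$ with an algebraic subvariety of the Grassmannian. If $\pi(\Gamma)\subseteq Z$, then $\pi(\Gamma)$ lies in a weakly special subvariety contained in $Z$.

Let $L$ be a field of characteristic zero and let $\eta\in\Sg(L[[x]])$ be an arc. Then $\eta^*H$ has a horizontal basis. The line $\bigwedge^g\eta^*\Fil$, written in this basis, is an $L[[x]]$-point of a projective space, which we call the \emph{period} of $\eta$. We say that it is \emph{algebraic} if its affine coordinates are algebraic over $L(x)$.

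\begin{lemma}\label{ax-lindemann}
Let $(Z,Y)$ be admissible, let $R\to L$ be a homomorphism, and let $\eta\in Z_L(L[[x]])$ have nonconstant algebraic period. Then $\eta(0)$ lies on $Y_L$.
\end{lemma}

\begin{proof}
All the data are defined over a countable subfield of $L$, so we may assume that $L=\C$. After a constant change of basis, the period is a formal arc in $\mathfrak H_g$ whose image under $\pi$ is $\eta$. Being algebraic, it converges and parametrizes a branch of an algebraic curve. The analytic component of this curve in $\mathfrak H_g$ which contains the branch maps into $Z_\C$. The Ax--Lindemann theorem now gives the assertion.
\end{proof}

\subsubsection{}\label{examples of admissible pairs}
Conversely, every point of a weakly special subvariety of positive dimension is the origin of an arc on it with nonconstant algebraic period. So the formation of the union of these subvarieties in $Z$ commutes with automorphisms of $\C$. If $Z$ is defined over a number field, then so is the Zariski closure $Y$ of this union, and taking closures in $\Sg$ over the ring of $N$-integers gives an admissible pair.

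If $Z$ is a curve with no weakly special component, then $Y$ is empty. If the components of $Z_\C$ are Hodge generic and of positive codimension in $\Sg_\C$, then $Y$ is nowhere dense in $Z$. This is a theorem of Ullmo \cite{Ull}, as the adjoint group of $\mathrm{GSp}_{2g}$ is simple.

\section{Relative periods of linked points}\label{section periods}

In this section, \emph{bounded} means bounded in terms of $g$ and $n$ only.

\subsection{Bases of isogenous modules}$ $

\begin{lemma}\label{bases}
Let $T\subset B^h$ be the $\Z_p$-span of a $B$-basis, and let $n\geq0$. There is a $\Q_p$-subspace $E\subset\Ainf[1/p]$ of bounded dimension with the following property. For every lattice $p^nT\subseteq\Lambda\subseteq T$, there is a matrix $P_\Lambda$ with entries in $E\cap\Ainf$ and determinant in $p^{\Z}\Ainf^\times$ such that $P_\Lambda B^h=B\Lambda$.
\end{lemma}

\begin{proof}
For $n=0$ we take the identity matrix. Suppose that $E$ works for $n$. We first construct several spaces of bounded dimension which do not depend on $\Lambda$.

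Let $E_0\subset B[1/p]$ be spanned by $1$, $E$ and the coordinates of the elements of $T$. Put $E_1=E_0^{(h)}$, and let $\overline E_2\subset\C_p^\flat$ be the reduction of $E_1^{(h)}\cap B$. For each valuation which occurs on $\overline E_2\setminus\{0\}$, choose an element $\varpi$ of that valuation, and put
\[\overline E_3=\sum_\varpi\big(\varpi^{-1}\overline E_2\cap\OO^\flat\big).\]
Let $E_3\subset\Ainf[1/p]$ be spanned by $1$ and by lifts to $\Ainf$ of an $\F_p$-basis of $\overline E_3$. Every element of $\overline E_3$ lifts to $E_3\cap\Ainf$.

Now let $p^{n+1}T\subseteq\Lambda\subseteq T$, and put $\Lambda'=\Lambda+p^nT$, so that $p\Lambda'\subseteq\Lambda\subseteq\Lambda'$. Write $P'=P_{\Lambda'}$ and $\det P'=p^su$ with $u\in\Ainf^\times$. The module $P'^{-1}B\Lambda$ lies between $pB^h$ and $B^h$, so it is the inverse image of a subspace $U\subseteq(\C_p^\flat)^h$, say of dimension $r$. If $r=0$ we take $P_\Lambda=pP'$, so assume that $r>0$.

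The matrix $uP'^{-1}$ is $p^{-s}$ times the adjugate of $P'$. Hence the vectors $uP'^{-1}\lambda$ with $\lambda\in\Lambda$ have coordinates in $E_1\cap B$. Their reductions span $U$, so $U$ has Pl\"ucker coordinates in $\overline E_2$. After division by a suitable $\varpi$, these coordinates lie in $\overline E_3$, and one of them, say $\bar d$, is a unit of $\OO^\flat$. By Cramer's rule, up to a permutation of the rows, $U$ is spanned by the columns of a matrix $\binom{\bar d\,I_r}{\overline Q}$ in which the entries of $\overline Q$ are Pl\"ucker coordinates up to sign. Lift $\bar d$ and the entries of $\overline Q$ to $E_3\cap\Ainf$ and put
\[P''=\begin{pmatrix}d\,I_r&0\\Q&p\,I_{h-r}\end{pmatrix},\]
with the same permutation of the rows. Then $\det P''=\pm d^rp^{h-r}$ with $d\in\Ainf^\times$, and $P''B^h$ is the inverse image of $U$. Hence $P_\Lambda=P'P''$ has the required properties, with entries in $EE_3$.
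\end{proof}

\subsubsection{}\label{matrices}
Fix $y_0\in\Sg(\OO)$ and a basis of $M(A_{y_0})$. By \ref{BKF}, the \'etale cohomology of $A_{y_0}$ becomes a submodule $T\subset B^h$ as in Lemma \ref{bases}. Let $E$ be the space given by the lemma for the exponent $2n$.

Let $y$ be $n$-linked to $y_0$, and let $f_y:A_{y_0}\to A_y$ lift $p^n$. The image $\Lambda$ of $f_y^*$ on \'etale cohomology satisfies $p^{2n}T\subseteq\Lambda\subseteq T$. If $P$ is the matrix of $f_y^*:M(A_y)\to M(A_{y_0})$ for some basis of $M(A_y)$, then $P\in\GL_h(\Ainf[1/p])$ and $PB^h=B\Lambda$. Hence
\[P^{-1}P_\Lambda\in\GL_h(\Ainf[1/p])\cap\GL_h(B)=\GL_h(\Ainf).\]
We may therefore choose the basis of $M(A_y)$ so that the matrix $P_y$ of $f_y^*$ has entries in $E\cap\Ainf$. We use these bases for the rest of the section.

\subsection{Pl\"ucker vectors and distances}$ $

The next statement is the precise form of Lemma \ref{intro lemma}.

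\begin{prop}\label{bounded rank}
Let $a\in\mm$ satisfy $v(a)\leq1/(p-1)$. There is an $\F_p$-subspace of $\bigwedge^gH_{y_0}\otimes\overline\OO$ of bounded dimension which contains a Pl\"ucker vector $\Pi_y$ of the relative period of every point $y$ that is $n$-linked to $y_0$ and congruent to it modulo $a$.
\end{prop}

\begin{proof}
The identity modulo $a$ induces an isomorphism $M(A_y)\otimes D_a\to M(A_{y_0})\otimes D_a$. Let $\gamma_y\in\GL_h(D_a)$ be its matrix. Since $f_y$ is multiplication by $p^n$ modulo $a$, the matrix $p^n\gamma_y$ is the image of $P_y$. So the entries of $\gamma_y$ lie both in $D_a$ and in the image of $E$ in $D_a[1/p]$. By \ref{BKF}, the matrix of $\epsilon_y$ is the image of $\gamma_y$ under $D_a/p\to\overline\OO$. Its entries thus lie in an $\F_p$-space of bounded dimension which is independent of $y$.

Next, $\theta(P_y)$ is invertible over $\C_p$ and maps $\Fil_y\otimes\C_p$ onto $\Fil_{y_0}\otimes\C_p$. Apply the $g$-th exterior power of its adjugate to a fixed generator of $\bigwedge^g\Fil_{y_0}$. We obtain a generator of $\bigwedge^g\Fil_y\otimes\C_p$ with coordinates in a $\Q_p$-subspace $E_4\subset\C_p$ of bounded dimension, independent of $y$. Choose elements $\varpi\in\C_p$ representing the valuations modulo $\Z$ which occur on $E_4\setminus\{0\}$, and put $E_5=\sum\varpi^{-1}E_4$. Then the direct summand $\bigwedge^g\Fil_y$ has a generator $w_y$ with coordinates in $E_5\cap\OO$. The image of $E_5\cap\OO$ in $\overline\OO$ has bounded dimension, so we may take $\Pi_y=(\bigwedge^g\epsilon_y)(w_y)$.
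\end{proof}

\begin{prop}\label{few distances}
As $y\neq y_0$ runs through the points $n$-linked to $y_0$, the number of values of $\delta(y,y_0)$ is bounded.
\end{prop}

\begin{proof}
Put $\mathscr L=\Mat_h(E\cap\Ainf)$. The group $\mathscr L/p^n\mathscr L$ has length at most $nh^2\dim E$. For $a\in\mm$ with $v(a)\leq1$, let $\mathscr L_a$ be the set of matrices in $\mathscr L$ whose image in $\Mat_h(D_a)$ is divisible by $p^n$. These subgroups contain $p^n\mathscr L$ and decrease as $v(a)$ increases, so there is only a bounded number of them.

We claim that $P_y\in\mathscr L_a$ if and only if $y\equiv y_0\bmod a$. If the congruence holds, then $f_y$ is $p^n$ modulo $a$, and so $P_y\in\mathscr L_a$. Conversely, suppose that $P_y\in\mathscr L_a$. As $D_a$ is torsion free, $p^{-n}P_y$ commutes with $F$ and $V$. By full faithfulness, $f_y$ is divisible by $p^n$ on the $p$-divisible groups over $\OO/a$. It thus kills the $p^n$-torsion, and is divisible by $p^n$ on the abelian schemes over $\OO/a$. The quotient lifts the identity, so the claim follows from \ref{distance}.

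By Lemma \ref{separation} all values of $\delta(y,y_0)$ are at most $1$. If $v(a)<v(a')$ are two of them, the claim shows that $\mathscr L_a\neq\mathscr L_{a'}$.
\end{proof}

\section{The uniform bound in a residue disc}

We fix an admissible pair $(Z,Y)$ and an integer $n\geq0$. Whenever we speak of $Z(\OO)$, a homomorphism $R\to\OO$ is understood to be given.

\subsection{Equidistant points}$ $

\begin{prop}\label{equidistant}
There is a constant $b_1$, independent of $p$ and of $R\to\OO$, with the following property. Let $S\subseteq Z(\OO)$ be a set of pairwise $n$-linked points whose reduction does not lie in $Y$. If $\delta$ is constant on pairs of distinct points of $S$, then $\#S\leq b_1$.
\end{prop}

\begin{proof}
Suppose that there are primes $p_j$, homomorphisms $R\to\OO_j=\OO_{\C_{p_j}}$ and such sets $S_j$ with $2\leq\#S_j\to\infty$. Then $p_j\to\infty$ by \ref{linked}. Choose $y_j\in S_j$, and choose $a_j\in\OO_j$ whose valuation is the value of $\delta$ on $S_j$. By Lemma \ref{separation} we have $v(a_j)\leq1/(p_j-1)$. We will construct an arc which contradicts Lemma \ref{ax-lindemann}.

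\emph{Step 1: passage to characteristic zero.} Fix a nonprincipal ultrafilter, and let $\OO^*$, $k^*$ and $S^*$ be the ultraproducts of the rings $\OO_j$, of their residue fields and of the sets $S_j$. Then $\OO^*$ is a valuation ring, its residue field $k^*$ is algebraically closed of characteristic zero, and $S^*$ is infinite. Put $a=(a_j)$ and
\[\Omega=\varprojlim_m\OO^*/a^m.\]
This is a valuation ring with residue field $k^*$, in which $a$ is a nonzero element of the maximal ideal $\mm_\Omega$. Since $p_j\to\infty$, the ultraproduct of the rings $\overline\OO_j=\OO_j/a_j^{p_j-1}$ maps compatibly onto all $\OO^*/a^m$, and hence to $\Omega$. In particular $\Omega$ is a $k^*$-algebra.

Cover $\Sg_R\setminus Y$ by finitely many affine open sets, each having \'etale coordinates $t_1,\dots,t_d$ and a basis of $H$ adapted to $\Fil$. For a set of indices $j$ belonging to the ultrafilter, all points of $S_j$ factor through the same open set $U$. So every element of $S^*$ defines an $\Omega$-point of $Z\cap U$. Let $y_0\in S^*$ be the class of $(y_j)$.

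\emph{Step 2: the formal period map.} The completion of $U_\Omega$ along $y_0$ has coordinate ring $\Omega[[s]]$, where $s=t-t(y_0)$. Since $\Omega$ is a $\Q$-algebra, Taylor's formula gives a horizontal trivialization $H\cong H_{y_0}\otimes\Omega[[s]]$. The line $\bigwedge^g\Fil$ then defines a map to the projective space of $\bigwedge^gH_{y_0}$. Let $\tau=(\tau_1,\dots,\tau_M)$ be the affine coordinates on this space, centered at $\bigwedge^g\Fil_{y_0}$, which come from the chosen basis. We obtain a homomorphism
\[\Omega[[\tau]]\longrightarrow\Omega[[s]].\]
It is surjective, as the Kodaira--Spencer isomorphism shows on cotangent spaces. Let $J\subseteq\Omega[[\tau]]$ be the inverse image of the ideal of $Z$.

Every $y\in S^*$ has coordinates $s(y)$ and $\tau(y)$ in $a\Omega$, and all elements of $J$ vanish at $\tau(y)$. Distinct points of $S^*$ have distinct $s(y)$ modulo $a\mm_\Omega$, by the choice of the $a_j$. As $s$ is a power series in $\tau$, they also have distinct $\tau(y)$ modulo $a\mm_\Omega$.

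\emph{Step 3: linearity.} By Proposition \ref{bounded rank}, the Pl\"ucker vectors of the points of $S_j$ lie in the $\F_{p_j}$-span of a number of vectors which is independent of $j$. Passing to the ultraproduct and mapping to $\Omega$, we obtain a \emph{finite dimensional} $k^*$-subspace $V\subset\bigwedge^gH_{y_0}$ and vectors $\Pi_y\in V$ for $y\in S^*$. We may assume that these vectors span $V$. Let $\ell_0,\dots,\ell_M:V\to\Omega$ be the coordinate functions, which are $k^*$-linear. Comparing \eqref{taylor} with Step 2 modulo each power of $a$, we see that $\ell_0(\Pi_y)$ is a unit and that
\[\tau_i(y)=\ell_i(\Pi_y)/\ell_0(\Pi_y)\qquad(1\leq i\leq M).\]
In particular $\ell_i=a\ell_i'$ for $i\geq1$, with $k^*$-linear maps $\ell_i':V\to\Omega$.

Let bars denote reduction modulo $\mm_\Omega$, and view $V$ as an affine space over $k^*$. Let $W$ be the Zariski closure of the set of all $\Pi_y$ in the open subset $\bar\ell_0\neq0$. By Step 2, the morphism
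\[r=(\bar\ell'_1/\bar\ell_0,\dots,\bar\ell'_M/\bar\ell_0):W\longrightarrow\mathbb A^M\]
takes distinct values at the infinitely many points $\Pi_y$. Hence it is nonconstant on some irreducible curve in $W$. Expanding in a local parameter at a smooth point of this curve, we get an arc $z(x)\in W(k^*[[x]])$ whose coordinates are algebraic over $k^*(x)$, and for which $r(z(x))$ is nonconstant. Put
\[\tau_i(x)=\ell_i(z(x))/\ell_0(z(x))\in a\Omega[[x]].\]
These series are algebraic over $L(x)$, where $L$ is the fraction field of $\Omega$. They are not all constant, because $\tau(x)/a$ reduces to $r(z(x))$.

\emph{Step 4: the arc lies on $Z$.} Let $G\in J$ and $m\geq1$, and let $G_m$ be the part of $G$ of degree less than $m$. The expression
\[\ell_0^m\,G_m(\ell_1/\ell_0,\dots,\ell_M/\ell_0)\bmod a^m\]
is a polynomial function on $V$ with coefficients in $\Omega/a^m$, and it vanishes at every $\Pi_y$. Expand its coefficients in a $k^*$-basis of $\Omega/a^m$. Each component is a polynomial over $k^*$ which vanishes at every $\Pi_y$, hence on $W$, hence at $z(x)$. Thus $G(\tau(x))\equiv0\bmod a^m$. As $m$ is arbitrary, $G(\tau(x))=0$.

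The substitution $\tau\mapsto\tau(x)$ therefore factors through $\Omega[[\tau]]/J$, and defines an arc $\eta\in(Z\cap U)(\Omega[[x]])$. By the chain rule, the trivialization of Step 2 pulls back to a horizontal trivialization of $\eta^*H$. So the period of $\eta$ over $L$ is $\tau(x)$. Lemma \ref{ax-lindemann} shows that $\eta(0)$ lies on $Y_L$, which is impossible since $U$ does not meet $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{intro local}}$ $

\subsubsection{}
The points of $Z(\OO)$ which are $n$-linked to $y$ form a finite set $S$ of pairwise $2n$-linked points. Let $b_1\geq1$ and $b_2$ be the bounds of Propositions \ref{equidistant} and \ref{few distances} for the exponent $2n$. We show by induction on $i$ that a subset $S'\subseteq S$ has at most $b_1^i$ elements if, for each $y'\in S'$, the function $\delta(\cdot,y')$ takes at most $i$ values on $S'\setminus\{y'\}$.

This is clear if $\#S'\leq1$, and in particular if $i=0$. Otherwise let $\delta_0$ be the least value of $\delta$ on $S'$. The relation $\delta>\delta_0$ is an equivalence relation with at least two classes. By Proposition \ref{equidistant}, applied to a set of representatives, it has at most $b_1$ classes. For each $y'$ the value $\delta_0$ is taken on $S'$ but not on the class of $y'$. So each class has at most $b_1^{i-1}$ elements, which completes the induction. We conclude that $\#S\leq b_1^{b_2}$. \qed

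\section{Isogenies of prime degree on plane curves}

In this section we prove Theorem \ref{intro hecke}. Let $F(u_1,u_2)$ be an equation of $X$, and let $\Sigma$ be the set to be bounded. Each fiber of either projection of $X$ has at most $\deg F$ points. In particular $\#\Sigma\leq(p+1)\deg F$, so we may discard finitely many primes.

\subsection{Good reduction}$ $

\subsubsection{}\label{spreading out}
Let $R\subset\C$ be a finitely generated $\Z[1/3]$-algebra containing the coefficients of $F$. Only finitely many $\Phi_m$ have the same bidegree as $F$. After localizing $R$, we may therefore assume that every specialization of $F$ along a homomorphism $R\to\C$ defines an irreducible curve which is not weakly special.

Consider pairs of elliptic curves with level $3$ structures having the same Weil pairing. Taking products defines a finite morphism from their moduli scheme to $\Sg_{2,3}$. Let $Z\subset(\Sg_{2,3})_R$ be the image of the locus $F(j(\mathcal E_1),j(\mathcal E_2))=0$. No complex fiber of $Z$ contains a weakly special curve, so $(Z,\emptyset)$ is admissible.

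We will enlarge $R$ once more in \ref{branches}, in a way which depends only on $X$. By Noether normalization, some $R[1/m]$ is finite over a polynomial ring over $\Z[1/m]$. For $p\nmid m$ we can thus choose an isomorphism $\C\cong\C_p$ which carries $R$ into $\OO$. We use it to regard all the data as defined over $\C_p$.

\subsubsection{}\label{good case}
Let $\mathcal E$ be an elliptic curve over $\OO$ with a level $3$ structure. The roots of $\Phi_p(j(\mathcal E),u)$ are the numbers $j(\mathcal E/G)$, where $G$ is a finite flat subgroup of order $p$. The special fiber of $\mathcal E$ has at most two subgroup schemes of order $p$. If $G_k=G'_k$, then $\mathcal E/G$ and $\mathcal E/G'$, with the induced level structures, have the same reduction. They are $1$-linked, because the dual isogeny $\mathcal E/G\to\mathcal E$ followed by $\mathcal E\to\mathcal E/G'$ lifts $p$.

Suppose that $\alpha_1,\alpha_2\in\OO$. Choose elliptic curves $\mathcal E_i$ over $\OO$ with these invariants, and level structures having the same Weil pairing. Every point of $\Sigma$ comes from a point $\mathcal E_1/G_1\times\mathcal E_2/G_2$ of $Z(\OO)$, and each such point accounts for at most two points of $\Sigma$. These points of $Z(\OO)$ fall into at most four classes of pairwise $1$-linked points. Theorem \ref{intro local} gives $\#\Sigma\leq8\,b(Z,\emptyset,1)$.

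\subsection{The cusps}$ $

\subsubsection{}\label{branches}
By symmetry it remains to treat the case $v(\alpha_1)<0$. Write $j(q)=q^{-1}+744+\cdots$. By the theorems of Puiseux and Eisenstein, after enlarging $R$ there are an integer $e\geq1$ and a factorization
\begin{equation}\label{puiseux}
F(j(w^e),u_2)=\varphi_0(w)\prod_{i\geq1}\big(u_2-\varphi_i(w)\big),
\end{equation}
in which all $\varphi_i\in R((w))$ have unit leading coefficient. For $i\geq1$ the series $\varphi_i$ is nonconstant, and it is of one of two kinds.
\begin{enumerate}[label=(\alph*)]
\item It has a pole. Then $\varphi_i(w)=j(w^l\psi(w))$ with $l\geq1$ and $\psi\in R[[w]]^\times$. The series $\psi$ is not constant. Otherwise the preimage of $X$ in the product of two upper half planes would contain an open piece of a line, and $X$ would be weakly special by the Ax--Lindemann theorem.
\item It has no pole. After multiplying $e$ by an integer and enlarging $R$, it is the $j$-invariant of a point $\eta_i\in\Sg_{1,3}(R[[w]])$. We embed $\Sg_{1,3}$ in an affine space, and let $\psi$ denote any nonconstant coordinate of $\eta_i$.
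\end{enumerate}

Only finitely many series $\psi$ occur. We may assume that each has the form $\psi(0)+\psi_mw^m+\cdots$ with $\psi_m\in R^\times$ and $p\nmid m$, and that $p\nmid e$. Let $w\in\mm$ be nonzero and let $\zeta\in\mu_p\setminus\{1\}$. In the sum $\psi(\zeta w)-\psi(w)=\sum_{\nu\geq m}\psi_\nu w^\nu(\zeta^\nu-1)$, the first term has strictly smaller valuation than all the others. Hence
\begin{equation}\label{contraction}
\frac1{p-1}<v\big(\psi(\zeta w)-\psi(w)\big)=m\,v(w)+\frac1{p-1}<\infty.
\end{equation}

\subsubsection{}
Write $\alpha_1=j(q)$ with $q\in\mm$. The roots of $\Phi_p(\alpha_1,u)$ are $j(q^p)$ and the numbers $j(q')$ with $q'^p=q$. The latter are the numbers $j(w^e)$ with $w$ in a coset $w_0\mu_p\subset\mm$. By \eqref{puiseux}, it is enough to bound, for each $i$, the number of $w\in w_0\mu_p$ such that $\varphi_i(w)$ is a root of $\Phi_p(\alpha_2,u)$.

In case (a), the existence of such a $w$ forces $v(\alpha_2)<0$. All roots of $\Phi_p(\alpha_2,u)$ but one then have Tate parameters in a single coset of $\mu_p$. The exceptional root accounts for at most $\deg F$ values of $w$. If $w\neq w'$ both gave other roots, we would have $\psi(w')/\psi(w)\in\mu_p$, which contradicts \eqref{contraction}. So there are at most $1+\deg F$ values of $w$.

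In case (b), we have $\alpha_2=j(\mathcal E)$ for an elliptic curve $\mathcal E$ over $\OO$. Each relevant point $\eta_i(w)$ is a quotient $\mathcal E/G$, with the level structure induced by one of the $48$ level structures of $\mathcal E$. By \ref{good case}, these points fall into at most $96$ classes of pairwise $1$-linked points. On the other hand, \eqref{contraction} shows that
\[\frac1{p-1}<\delta(\eta_i(w),\eta_i(w'))<\infty\qquad\text{for }w\neq w'.\]
By Lemma \ref{separation}, each class accounts for at most one value of $w$. This completes the proof of Theorem \ref{intro hecke}. \qed

\section{Ramification in isogeny classes}

In this section we prove Theorem \ref{intro ramification}, with
\[b=b(Z,Y,h+1),\qquad c=\max\{b,h\}+2.\]

\subsection{Wild inertia}$ $

\subsubsection{}\label{galois dictionary}
Let $\mathscr G$ be a $p$-divisible group over $\OO_K$, and let $\phi:A_y[p^\infty]\to\mathscr G$ be an isogeny over the integers of a finite Galois extension $K'$ of $K$. Let $\Lambda\subset V_p\mathscr G$ be the image of the Tate module of $A_y$.

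An element $\sigma\in\Gal(\overline K/K)$ acts trivially on $k$. So $\sigma y\in Z(\OO_{K'})$ has the same reduction as $y$, and the conjugate isogeny $\sigma\phi$ has the same reduction as $\phi$. The lattice attached to $\sigma\phi$ is $\sigma\Lambda$. Thus
\[\rho_\sigma=(\sigma\phi)^{-1}\phi:A_y[p^\infty]\longrightarrow A_{\sigma y}[p^\infty]\]
is a quasi-isogeny which lifts the identity.

If $p^n\Lambda\subseteq\sigma\Lambda$, then $p^n\rho_\sigma$ is a homomorphism. By the Serre--Tate theorem \cite[Theorem 1.2.1]{Katz} and Grothendieck's existence theorem, it comes from a homomorphism of abelian schemes. Hence $y$ and $\sigma y$ are $n$-linked. In particular $\sigma\Lambda=\Lambda$ implies $\sigma y=y$. Conversely, if $\sigma y=y$, then $\rho_\sigma=1$ by the rigidity of quasi-isogenies over $\OO_{K'}$, so $\sigma\Lambda=\Lambda$. Thus $y$ and $\Lambda$ have the same stabilizer.

\begin{lemma}\label{unipotent}
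Assume that $p\geq h+2$. Let $\sigma$ belong to a pro-$p$ subgroup of $\GL_h(\Q_p)$, and let $\Lambda$ be a lattice with $\sigma^p\Lambda=\Lambda$. Then $p^{h-1}\sigma^i\Lambda\subseteq\Lambda$ for all $i\in\Z$.
\end{lemma}

\begin{proof}
Put $u=\sigma-1$. Its characteristic polynomial is congruent to a power of the variable modulo $p$, so $u^h\in p\Z_p[u]$ and $u^p\in pu^2\Z_p[u]$. The binomial formula gives $\sigma^p-1=pw$ with $w\in u+u^2\Z_p[u]$. As $u$ is nilpotent modulo $p$, the element $w$ generates the algebra $\Z_p[u]/p$. By Nakayama's lemma $\Z_p[\sigma^{\pm1}]=\Z_p[u]=\Z_p[w]$, and this ring is spanned by $1,w,\dots,w^{h-1}$. Since $pw$ preserves $\Lambda$, the assertion follows.
\end{proof}

\subsubsection{}
Let $p>c$. If the wild inertia group did not fix $\Lambda$, it would contain an element $\sigma$ with $\sigma\Lambda\neq\Lambda$ and $\sigma^p\Lambda=\Lambda$. By Lemma \ref{unipotent} and \ref{galois dictionary}, the points $\sigma^iy$ with $0\leq i<p$ would be distinct and $(h-1)$-linked to $y$. This contradicts Theorem \ref{intro local}, since $p>b$. Part (i) of Theorem \ref{intro ramification} follows.

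\subsection{Tame inertia}$ $

\subsubsection{}
Now let $p>ce$. By part (i), the extension $L=K(y)$ of $K$ is cyclic, say of degree $d$. The image of $\Gal(\overline K/K)$ in $\GL(T_p\mathscr G)$ is generated by the image of wild inertia and by one element $\sigma$ of finite order prime to $p$. The orbit of $\Lambda$ under $\sigma$ has $d$ elements. Since $\sigma$ has the same order as its image in $\GL_h(\F_p)$, we have $d<p^h$.

We first show that $d\leq b$. Let $y'$ be a conjugate of $y$, and let $\varpi$ be a uniformizer of $L$. We claim that $p^i$ lifts to a homomorphism $A_y\to A_{y'}$ modulo $(p,\varpi^{p^i})$. This is clear for $i=0$. If $f$ is such a lift for $i$, give the ideal generated by $\varpi^{p^i}$ in $\OO_L/(p,\varpi^{p^{i+1}})$ the trivial divided powers. Then $pf$ induces the zero map on crystals, so it lifts, which proves the claim.

As $ed\leq p^{h+1}$, we obtain a lift $f_1$ of $p^{h+1}$ modulo $p$. By \ref{galois dictionary}, some power $p^n$ has a lift $f_2$ over $\OO_L$. The map $H_{y'}\to H_y$ induced by $f_1$ is then $p^{h+1-n}f_2^*$, which respects the Hodge filtrations. Hence $f_1$ lifts modulo all powers of $p$, and therefore to $\OO_L$. All conjugates of $y$ are thus $(h+1)$-linked to $y$, and Theorem \ref{intro local} gives $d\leq b$.

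\subsubsection{}
Let $\omega$ be a fundamental character of tame inertia of level $f=h!$, so that $\omega$ has order $p^f-1$. By Raynaud's theorem \cite[Corollaire 3.4.4]{Ray}, every character in the semisimplification of $\mathscr G[p](\overline K)\otimes k$ has the form $\omega^{\sum_{i<f}n_ip^i}$ with $0\leq n_i\leq e$. The quotient of two such characters is $\omega^m$ with
\[|m|\leq e\,\frac{p^f-1}{p-1}.\]
Since $de\leq be<p-1$, we have $|dm|<p^f-1$. So if the $d$-th power of this quotient is trivial, the quotient itself is trivial.

The eigenvalues of $\sigma$ are the Teichm\"uller lifts of the values of these characters at $\sigma$. It follows that distinct eigenvalues of $\sigma$ have $d$-th powers which are distinct modulo $p$. Hence $\sigma^d$ generates the \'etale algebra $\Z_p[\sigma]$. As $\sigma^d$ preserves $\Lambda$, so does $\sigma$. Therefore $d=1$, which proves part (ii) of Theorem \ref{intro ramification}. \qed

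\begin{remark}
The locus $Y$ cannot be omitted. On $Z=\Sg$ the quasi-canonical lifts of an ordinary point are isogenous to the canonical lift, which is defined over $W(k)$, while their fields of definition are generated by arbitrary $p$-power roots of unity.
\end{remark}

\subsection{Consequences}$ $

\begin{cor}\label{curves}
Let $Z\subset\Sg$ be a closed curve over a number field $F$, with no weakly special geometric component. There is a constant $c$ with the following property. Let $F'/F$ be any finite extension, let $A$ be any abelian variety over $F'$, and let $y\in Z(\overline F)$ be such that $A_y$ is isogenous to $A$ over $\overline F$. Let $\mathfrak p\mid p$ be a prime of $F'$ at which $A$ has good reduction. Then $F'(y)/F'$ is at most tamely ramified above $\mathfrak p$ if $p>c$, and unramified above $\mathfrak p$ if $p>c\,e(\mathfrak p|p)$.
\end{cor}

\begin{proof}
By \ref{examples of admissible pairs} we may take $Y=\emptyset$. Good reduction is preserved by isogenies, so $y$ is integral above $\mathfrak p$. Apply Theorem \ref{intro ramification} to the completed maximal unramified extension of $F'_{\mathfrak p}$.
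\end{proof}

\begin{cor}\label{torelli}
For $g\geq4$ there are a dense open subscheme $U$ of the moduli space of curves of genus $g$ over $\Z$ and a constant $c$ with the following property. Assume that $p>ce$, and let $\mathscr C$ be a smooth proper curve over $\OO_{\overline K}$ whose special fiber lies in $U$. If the Jacobian of its generic fiber is isogenous to an abelian variety over $K$ with good reduction, then $\mathscr C$ is defined over $\OO_K$.
\end{cor}

\begin{proof}
Let $\mathscr M$ be the moduli scheme of curves of genus $g$ with level $3$ structure, and let $Z$ be the closure of its image in $\Sg_{g,3}$. The complex components of $Z$ are Hodge generic and have positive codimension. By \ref{examples of admissible pairs}, there is an admissible pair $(Z,Y)$ with $Y$ nowhere dense in $Z$. Let $U$ consist of the nonhyperelliptic curves in characteristic different from $3$ whose Jacobians lie outside $Y$ for every level structure.

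Choose a level structure on $\mathscr C$. By Theorem \ref{intro ramification}, the corresponding point of $\mathscr M$ has the same image in $\Sg_{g,3}$ as all its conjugates over $K$. These conjugates also have the same reduction. The Torelli morphism is unramified at nonhyperelliptic points \cite{OS}, so they coincide.
\end{proof}

\end{document}
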